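# Rydberg quantum gates with active robustness against detuning errors of arbitrary time dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

Detuning errors are a leading source of undetectable faults in Rydberg gates. Recent echo protocols cancel them to first order, provided that they stay constant during the gate. Here we present exact, closed-form $C_Z$ gates that need no such assumption. Both qubit states are excited, to two different Rydberg sublevels, so that the Rydberg population of each atom never depends on the input state. Independent detuning errors of any waveform then cause only detectable leakage at first order. The undetected error is quartic in the detuning, and for white noise of rate $\gamma$ it is at most $9.9(\gamma/\Omega)^2$ to leading order, where $\Omega$ is the Rabi frequency. Longer versions also make the total infidelity quartic, without postselection, for static errors and for polynomial drifts of any chosen degree. We prove that the level scheme is minimal and that the order in $\gamma$ is optimal. Every exact blockade $C_Z$ gate with one Rydberg level has an undetected error linear in $\gamma$, and no number of Rydberg sublevels improves on $\gamma^2$.

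## I. Introduction

Doppler shifts, ac Stark shifts and laser phase noise all enter a Rydberg gate as an unknown detuning of the ground–Rydberg transition. Hou, Wang and Qian [1] proposed making the gate actively robust against this error. They optimized adiabatic pulses over a range of constant detunings, equal on the two atoms, and flattened the truth-table fidelity. They reported two remaining weaknesses. The ideal fidelity drops, to 0.9971 for their most robust pulse, and the gate remains exposed to laser phase noise.

Once the phases of the gate are counted as well, no pulse that drives only $|1\rangle\leftrightarrow|r\rangle$ is first-order insensitive to a constant detuning [2]. Doppler shifts can still be cancelled by reversing their sign in the middle of the gate [2,3]. General constant detunings were recently cancelled by Bataille, Nomura and Endres [4] and by Jia *et al.* [5], who combined numerically optimized half-gates with qubit echo pulses. These protocols balance the error of one half of the gate against that of the other, so they require quasi-static noise.

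The type of error matters too. Population left in a Rydberg state can be detected and treated as an erasure, which is much easier to correct than a fault inside the qubit space [6,7]. In the error model of a recent $^{171}$Yb experiment, Doppler dephasing and laser phase noise contribute $2.8\times10^{-4}$ and $1.0\times10^{-4}$ to the error that survives postselection [8].

In this work we construct gates for which no detuning error, however fast it varies, acts inside the qubit space at first order. They have unit ideal fidelity. An eleven-pulse version also reaches the quartic static infidelity of Refs. [4,5] without qubit echo pulses, and further versions extend it to drifting detunings. We then prove that the protection against fast noise is impossible in the single-Rydberg-level schemes of Refs. [1–5], and that its order is optimal.

Our sequence adapts the compute–rotate–uncompute circuit that Tsunoda *et al.* [9] used, together with oppositely detuned closed loops, to detect ancilla dephasing in superconducting cavities. Here there is no separate ancilla. The excitation of the target atom plays that role, and the noisy excitation of the control atom must be protected as well. Excitation of both qubit states has been proposed for other purposes in Refs. [10,11].

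The scheme has two main costs. First, it needs a second Rydberg sublevel, separate addressing of the atoms and a leakage check. Second, fast noise is flagged rather than removed, and the atoms spend at least three times longer in Rydberg states than in the time-optimal gate. All results below are analytical.

## II. Model description

Each atom $j=1$ (control), $2$ (target) has two stable states $|0\rangle,|1\rangle$ and $d$ Rydberg sublevels. Any intermediate state is adiabatically eliminated, and decay is neglected until Sec. VI. We assume perfect blockade between all sublevels. The state space is then $G\oplus R_1\oplus R_2$, where $G$ is the two-qubit space and $R_j$ has atom $j$ excited. The corresponding projectors are $P,n_1,n_2$, and $Q=1-P$. The Hamiltonian is

$$H(t)=H_0(t)-\epsilon_1(t)\,n_1-\epsilon_2(t)\,n_2 ,\tag{1}$$

with unknown real functions $\epsilon_j(t)$. Ref. [1] treats $d=1$ with constant $\epsilon_1=\epsilon_2$.

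The control $H_0$ is a sum $h_1(t)+h_2(t)$ of single-atom Hamiltonians, restricted to the blockaded space. The ground–Rydberg block $\mu_j(t)$ of $h_j$ obeys $\|\mu_j\|\le\Omega/2$. A *protocol* consists of finitely many closed time intervals on which the controls are analytic, with instantaneous single-qubit rotations allowed between them. Let $U(t)$ be its error-free propagator and $T_g$ its duration. We call the protocol *exact* if $U(T_g)$ acts on $G$ as $C_Z$ up to fixed single-qubit gates.

Our gates use $d=2$. Two tones derived from the same laser source drive $|z\rangle\leftrightarrow|r_z\rangle$ for $z=0,1$, so both transitions see the same error. The labels $z_1,z_2$ are conserved, and we write $s_j=(-1)^{z_j}$. Each input evolves within the three states

$$|g\rangle=|z_1z_2\rangle,\qquad |e_1\rangle=|r_{z_1}z_2\rangle,\qquad |e_2\rangle=|z_1r_{z_2}\rangle$$

under

$$H_0=\sum_{j}\Big[\Big(\frac{\Omega_{j,z_j}}{2}|e_j\rangle\langle g|+\text{H.c.}\Big)-\Delta_{j,z_j}|e_j\rangle\langle e_j|\Big].\tag{2}$$

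A pulse on atom $j$ may therefore depend on $s_j$, but not on the label of the other atom.

## III. Erasure-converting two-qubit $C_Z$ gates

### A. Pulse sequences

We use two elementary pulses. A resonant target pulse of duration $|\theta|/\Omega$ produces

$$R(\theta)=e^{-i\theta\sigma_y/2},\qquad \sigma_y=i|e_2\rangle\langle g|-i|g\rangle\langle e_2| .$$

The second is a detuned closed loop on the control atom, as in Ref. [12]. It has Rabi frequency $\Omega e^{i\varphi}$, detuning $\Delta$ and duration $\tau=2\pi/\tilde\Omega$, where $\tilde\Omega=\sqrt{\Omega^2+\Delta^2}$. It multiplies $|g\rangle$ and $|e_1\rangle$ by $-e^{i\pi\Delta/\tilde\Omega}$ and leaves the blockaded state $|e_2\rangle$ unchanged. For $0<|\beta|<\pi$, the choice

$$\Delta/\tilde\Omega=-\operatorname{sgn}(\beta)\,(1-|\beta|/\pi)\tag{3}$$

makes this factor $e^{i\beta}$. We denote the loop by $L(\beta,\varphi)$.

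Suppose that a sequence $S$, independent of $s_2$, prepares

$$S|g\rangle\propto\frac{|g\rangle+is_1|e_2\rangle}{\sqrt2}.\tag{4}$$

This is an eigenstate of $\sigma_y$ with eigenvalue $s_1$. We next apply the central pulse $R(s_2\pi/2)$. Finally we undo $S$ by playing it backwards with all Rabi frequencies and detunings negated. The result is

$$U(T_g)|g\rangle=S^\dagger R(s_2\pi/2)S|g\rangle=e^{-i\pi s_1s_2/4}|g\rangle .\tag{5}$$

The phases satisfy $\phi_{00}-\phi_{01}-\phi_{10}+\phi_{11}=-\pi$, so the protocol is exact.

### B. Gate fidelity

Let $\mathcal U(t,t')$ be the noisy propagator in the interaction picture of $H_0$, and let $M=P\,\mathcal U(T_g,0)P$. The average gate fidelity is [13]

$$\mathcal F=\tfrac1{20}\big\langle \operatorname{Tr}M^\dagger M+|\operatorname{Tr}M|^2\big\rangle ,$$

where the brackets denote the noise average. Unlike a truth-table fidelity it counts phase errors, so its values cannot be compared directly with those of Ref. [1]. It splits as $1-\mathcal F=E_f+E_u$, with

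$$E_f=1-\tfrac14\langle\operatorname{Tr}M^\dagger M\rangle,\qquad E_u=\tfrac15\big\langle\|M-\tfrac14(\operatorname{Tr}M)P\|_{\rm HS}^2\big\rangle .\tag{6}$$

Here $E_f$ is the probability that an ideal final leakage check raises a flag, and $E_u$ is the *undetected error*. The conditional infidelity of Refs. [2,3] is $E_u/(1-E_f)$. The subscript HS marks the Hilbert–Schmidt norm, and unmarked norms of operators are operator norms. A noise realization with $\|M-cP\|\le\eta$ for some number $c$ contributes at most $4\eta^2/5$ to $E_u$.

### C. Pulse design towards active robustness

Write $\tilde n_j(t)=U^\dagger(t)n_jU(t)$. We call a protocol *balanced* if

$$P\tilde n_j(t)P=p_j(t)P\qquad\text{for all }t\text{ and }j=1,2 .\tag{7}$$

This is the error-detection condition [14] imposed at every instant. The echo gates satisfy only its time integral [4,5]. With $v_j=p_j(1-p_j)$, Eq. (7) gives

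$$\|(\tilde n_j-p_j)P\|=\|Q\tilde n_jP\|=\sqrt{v_j}.\tag{8}$$

We also define the Rydberg time $T_R=\sum_j\int p_j\,dt$.

*The EC pulse.—* The basic erasure-converting (EC) gate has five segments. Its sequence $S$ is $R(\pi/2)$ followed by $L(-s_1\pi/2,0)$, which satisfies Eq. (4). Table I lists the populations, with $t$ measured from the start of each segment. They do not depend on $s_1$ or $s_2$. Since the labels are conserved, $P\tilde n_jP$ is diagonal, and Eq. (7) follows.

**Table I.** The EC pulse. In the loops the two control tones are detuned by $\pm\Omega/\sqrt3$.

| Segment | $\Omega\times$ duration | $p_1$ | $p_2$ |
|---|---|---|---|
| $R(\pi/2)$ | $\pi/2$ | $0$ | $\sin^2(\Omega t/2)$ |
| $L(-s_1\pi/2,0)$ | $\sqrt3\pi$ | $\frac38\sin^2(\Omega t/\sqrt3)$ | $1/2$ |
| $R(s_2\pi/2)$ | $\pi/2$ | $0$ | $1/2$ |
| $L(s_1\pi/2,\pi)$ | $\sqrt3\pi$ | $\frac38\sin^2(\Omega t/\sqrt3)$ | $1/2$ |
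| $R(-\pi/2)$ | $\pi/2$ | $0$ | $\cos^2(\Omega t/2)$ |

Integrating the entries gives $\Omega T_g=3\pi/2+2\sqrt3\pi\approx15.60$, $\Omega T_R\approx8.84$, and

$$\Omega\sum_j\int v_j\,dt=\pi\Big(\frac14+\frac{197\sqrt3}{256}\Big)\approx4.973 .\tag{9}$$

*The EC-$m$ pulses.—* For slow errors the leakage can be cancelled too. We call an exact balanced protocol an EC-$m$ pulse if

$$\int_0^{T_g}t^k\,Q\tilde n_j(t)P\,dt=0\qquad(j=1,2;\ 0\le k<m).\tag{10}$$

Appendix A constructs one for every $m\ge1$. For $m=1$ the sequence $S$ reads, in order of application,

$$R(\tfrac\pi2),\quad \text{wait }\tfrac w\Omega,\quad L(-\tfrac{s_1\pi}4,0),\quad R(-\pi),\quad L(\tfrac{s_1\pi}4,-\tfrac{s_1\pi}4),\quad R(-\theta_0),\tag{11}$$

with

$$w=\sqrt{2\sqrt2-1}-1,\qquad\theta_0=\frac\pi4+\arcsin\Big(1-\frac1{\sqrt2}\Big).\tag{12}$$

The full gate has eleven pulses and lasts

$$\Omega T_g=7\pi/2+2\sqrt7\pi+2w+2\theta_0\approx30.49 .$$

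For comparison, the echo gates have $\Omega T_g=28.68$ [4] and $26.39$ [5], not counting their qubit pulses.

## IV. Robustness under different noise sources

Throughout this section, the upper bounds refer to exact balanced protocols.

*Result 1: arbitrary waveforms.—* For any integrable $\epsilon_1(t),\epsilon_2(t)$,

$$E_f\le\xi^2,\qquad E_u\le\frac{\xi^4}{5},\qquad \xi=\sum_j\int_0^{T_g}|\epsilon_j|\sqrt{v_j}\,dt .\tag{13}$$

To show this, remove a global phase, so that $\mathcal U$ is generated by $H_\epsilon=-\sum_j\epsilon_j(\tilde n_j-p_j)$. Then $PH_\epsilon P=0$, and $\int\|H_\epsilon P\|dt\le\xi$ by Eq. (8). The identity

$$[\mathcal U(T_g,0)-1]P=-i\int_0^{T_g}\mathcal U(T_g,t)H_\epsilon(t)P\,dt\tag{14}$$

gives the first bound. The exact second-order identity

$$M-P=-\iint_{t'<t}PH_\epsilon(t)\,\mathcal U(t,t')\,H_\epsilon(t')P\,dt'dt$$

gives $\|M-P\|\le\xi^2/2$, and hence the second.

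*Result 2: slow errors, without postselection.—* Let $\epsilon_1,\epsilon_2$ be polynomials of degree below $m$. Let $\epsilon_*$ be the largest value of $|\epsilon_1|$, $|\epsilon_2|$ and $|\epsilon_1-\epsilon_2|$ during the gate. Then an EC-$m$ pulse has

$$1-\mathcal F\le\frac{(\epsilon_*T_g)^4}{64}.\tag{15}$$

By Eqs. (7) and (10), the error curve [15] $C(t)=\int_0^tH_\epsilon P\,dt'$ closes: $C(T_g)=0$. The number $\|H_\epsilon P\|^2$ is the variance of a variable taking the values $0,\epsilon_1,\epsilon_2$, so it is at most $\epsilon_*^2/4$. Therefore

$$\|C(t)\|\le\tfrac12\epsilon_*\min(t,T_g-t).$$

Integration by parts turns the right side of Eq. (14) into $-\int\mathcal U(T_g,t)H_\epsilon C\,dt$. Since $\|H_\epsilon\|\le\epsilon_*$, its norm is at most $(\epsilon_*T_g)^2/8$. The infidelity of every input state is bounded by the square of this norm, which proves Eq. (15).

*Result 3: white noise.—* Let the errors be Gaussian with $\langle\epsilon_i(t)\epsilon_j(t')\rangle=\gamma\delta_{ij}\delta(t-t')$, and put $\chi=\gamma\sum_j\int v_j\,dt$. For every $\gamma$,

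$$E_f\le\chi+\frac{(\gamma T_g)^2}{8},\qquad E_u\le\frac25\chi^2+\frac{(\gamma T_g)^3}{60}.\tag{16}$$

The noise average yields the Lindblad term

$$\gamma\sum_j\big(n_j\rho n_j-\tfrac12\{n_j,\rho\}\big)=\frac\gamma4\sum_j\big[(1-2n_j)\rho(1-2n_j)-\rho\big].\tag{17}$$

The same channel results if the unitary flips $1-2n_j$ occur at Poisson times, at rate $\gamma/4$ on each atom. We sort the histories by their number of flips.

With no flip there is no error. One flip gives $M=(1-2p_j)P$. It leaks with probability $4v_j$ and adds nothing to $E_u$. Two flips at $t<t'$ give

$$M=cP+4P\tilde n_i(t')Q\tilde n_j(t)P$$

with a number $c$. By Eq. (8) they contribute at most $\frac{64}5v_i(t')v_j(t)$ to $E_u$. Their probability density is at most $(\gamma/4)^2$, so the sum over atoms and ordered times is at most $\frac25\chi^2$. Finally, $k$ or more flips occur with probability at most $(\gamma T_g/2)^k/k!$. Using $k=2$ for $E_f$ and $k=3$ for $E_u$ completes Eq. (16).

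The next two results concern the same white noise and apply to all exact protocols of Sec. II.

*Result 4: one Rydberg level is not enough.—* Every exact protocol with $d=1$ obeys

$$E_u\ge\frac{2\gamma T_R^2}{5T_g}\,e^{-\gamma T_g/2},\qquad E_u\,(1-\mathcal F)\ge0.059\,\frac{\gamma^2}{\Omega^2}\,e^{-\gamma T_g}.\tag{18}$$

Here $T_R>0$ is the Rydberg time averaged over the four basis inputs. The bounds allow individual addressing, arbitrarily fast qubit echoes, and coupling of both qubit states to the single level $|r\rangle$. They are derived in Appendix B.

*Result 5: the quadratic order is optimal.—* For any $d$, every exact protocol has

$$\liminf_{\gamma\to0}E_u/\gamma^2>0 .\tag{19}$$

The proof is in Appendix C. The best power of $\gamma$ in the undetected error is thus exactly one for $d=1$ and exactly two for every $d\ge2$.

## V. Applications to realistic noises

### A. Laser phase noise

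Ref. [1] models laser phase noise as Markovian dephasing of each atom, which corresponds to Eq. (17). For the EC pulse, Eqs. (9) and (16) give

$$E_u\le9.9\Big(\frac\gamma\Omega\Big)^2+64\Big(\frac\gamma\Omega\Big)^3,\qquad E_f\le4.98\,\frac\gamma\Omega+31\Big(\frac\gamma\Omega\Big)^2 .\tag{20}$$

Table II compares these upper bounds with the first lower bound in Eq. (18). For the time-optimal gate we use $\Omega T_g=7.61$ and $\Omega T_R=2.96$ [2,16]. For the echo gate of Ref. [4] we use $\Omega T_g=28.68$ and a Rydberg time 2.18 times longer, with ideal instantaneous qubit pulses.

**Table II.** Bounds on the errors under white noise.

| $\gamma/\Omega$ | $E_u$, time-optimal | $E_u$, echo [4] | $E_u$, EC | $E_f$, EC |
|---|---|---|---|---|
| $10^{-2}$ | $\ge4.4\times10^{-3}$ | $\ge4.9\times10^{-3}$ | $\le1.1\times10^{-3}$ | $\le5.3\times10^{-2}$ |
| $10^{-3}$ | $\ge4.5\times10^{-4}$ | $\ge5.6\times10^{-4}$ | $\le1.0\times10^{-5}$ | $\le5.1\times10^{-3}$ |
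| $10^{-4}$ | $\ge4.5\times10^{-5}$ | $\ge5.7\times10^{-5}$ | $\le1.0\times10^{-7}$ | $\le5.0\times10^{-4}$ |

At $\gamma/\Omega=10^{-3}$ the undetected error falls by a factor of at least 45. For $\gamma/\Omega\le10^{-3}$, Eq. (20) also gives $E_u(1-\mathcal F)\le0.051(\gamma/\Omega)^2$. By Eq. (18), no exact single-level protocol with the same $\Omega$ and $\gamma T_g\le0.1$ reaches this value.

Noise common to both atoms is flagged as well. Since $n_1+n_2$ is a projector that obeys Eq. (7), the same flip argument gives $E_u=O(\gamma^2)$.

### B. Doppler dephasing

For classical motion, $\epsilon_j(t)=k_{\rm eff}u_j(t)$, where $u_j$ is the velocity along the common wavevector of the two tones. Take zero-mean Gaussian velocities of width $u_{\rm rms}$, with arbitrary correlations in time. Equation (13), the bound $v_j\le1/4$ and Minkowski's inequality give

$$E_u\le\tfrac35(k_{\rm eff}u_{\rm rms}T_g)^4 .$$

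The undetected error is therefore quadratic in the temperature, even if the atoms oscillate in their traps during the gate. By Eq. (15), the total infidelity has the same scaling with the EC-1 pulse for free flight, and with the EC-2 pulse for uniformly accelerated thermal motion.

### C. Ac Stark shifts

In our sequences the two tones always have equal strength. If their light shifts are equal too, the shift caused by intensity noise has the form of Eq. (1). It follows the pulse envelope and so depends on time, which Eq. (13) allows.

Intensity noise also changes the Rabi frequency, and the EC pulse does not flag the resulting over-rotation. This can be repaired if the target has a second pair of Rydberg sublevels, giving a further state $|e_3\rangle$ in $R_2$ for each input. Let $S$ consist of the following resonant $\sigma_y$ rotations:

1. $\pi/2$ on $g\leftrightarrow e_2$;
2. $\pi$ and then $-s_1\pi$ on $g\leftrightarrow e_1$, which multiplies $|g\rangle$ by $s_1$;
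3. $\pi$ on $g\leftrightarrow e_3$.

The state $(|e_2\rangle+s_1|e_3\rangle)/\sqrt2$ results. It has eigenvalue $e^{-i\pi s_1s_2/4}$ under the target-atom operation

$$D=\exp\big[-\tfrac{i\pi}4s_2\big(|e_2\rangle\langle e_3|+\text{H.c.}\big)\big].$$

We now undo $S$ with the target tones coupled to $D^\dagger|e_2\rangle$ and $D^\dagger|e_3\rangle$. This gives $D^\dagger S^\dagger DS|g\rangle=e^{-i\pi s_1s_2/4}|g\rangle$ in the time $7\pi/\Omega$.

The populations are again independent of the input. Moreover, in the driven basis the state is real up to a phase, while $H_0$ is purely imaginary. Hence $PU^\dagger H_0UP=0$ at all times. A relative Rabi error $\epsilon_\Omega(t)$ common to the tones thus obeys Eq. (13) as well, with $\xi$ increased by $\frac\Omega2\int|\epsilon_\Omega|\,dt$.

## VI. Discussion and Summary

We have presented exact Rydberg $C_Z$ gates that convert detuning errors of any time dependence into erasures at first order. They address both weaknesses reported in Ref. [1]: the ideal fidelity is one, and laser phase noise causes no first-order error inside the qubit space. The EC-$m$ pulses also cancel static and drifting detunings without postselection. Two Rydberg sublevels are necessary and sufficient for an undetected error of order $\gamma^2$, and more sublevels cannot raise this order.

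Several errors lie outside this protection. They include finite blockade, imperfect leakage detection, and shifts that differ between the two transitions, such as differential Zeeman noise. Decay that returns an atom to the qubit space is not flagged either. For a Rydberg decay rate $\gamma_r$ and a return fraction $b_q$, it occurs with probability about $b_q\gamma_rT_R$. With the values of Ref. [1] ($1/\gamma_r=375\ \mu$s, $b_q=0.114$, $\Omega/2\pi=5.625$ MHz), this is $8\times10^{-5}$ for the EC pulse. Intermediate-state scattering adds to it in a two-photon ladder.

The scheme is therefore best suited to systems in which dephasing dominates the undetected error, such as metastable $^{171}$Yb with single-photon excitation [7,8]. Our constants are worst-case bounds. For strictly static errors we do not claim a smaller quartic coefficient than Refs. [4,5], and we have not minimized the pulse durations.

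## Appendix A: Leakage dynamics of the EC-$m$ pulses

We set $\Omega=1$ and write matrix elements of $U$ with the indices $g,1,2$ for $|g\rangle,|e_1\rangle,|e_2\rangle$.

*Target error.—* The state $U|e_1\rangle$ never overlaps with $|e_2\rangle$, so $\langle e_1|\tilde n_2|g\rangle=0$. The only leakage amplitude is

$$\ell(t)=2\langle e_2|\tilde n_2|g\rangle=2U_{22}^*U_{2g}.$$

During the first pulse, $\ell=\sin t$. Afterwards, outside the loops, the block of $U$ on $(g,e_2)$ equals

$$R(\theta)\,\frac1{\sqrt2}\begin{pmatrix}e^{ib}&-ae^{ib}\\1&a\end{pmatrix}\tag{A1}$$

up to a phase. Here $\theta$ is the angle reached in the current target pulse, and initially $(a,b)=(1,0)$. A loop, applied at $\theta=0$, sends $b\to b+\beta$. A completed $R(-\pi)$ sends $(a,b)\to(-a,\pi-b)$ and resets $\theta$ to zero. Equation (A1) gives

$$p_2=\tfrac12(1+\sin\theta\cos b),\qquad\ell=a(\cos\theta+i\sin\theta\sin b).\tag{A2}$$

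During loops and waits, $p_2=1/2$ and $\ell=a$.

All loops in $S$ will have $\beta=-as_1|\beta|$, with $\sum|\beta|=\pi/2$. If $B$ is the running sum of the $|\beta|$, then $b=-s_1B$ for $a=1$ and $b=\pi+s_1B$ for $a=-1$. Three facts follow:

- The final value is $e^{ib}=-is_1$, so Eq. (4) holds. It still holds after any further rotation $R(\theta)$.
- The value of $\cos b$, and hence $p_2$, does not depend on the input.
- Reversing $s_1$ conjugates $\ell$ during $S$, so it suffices to treat $s_1=1$.

Let $S$ end at time $T_1$. During the central pulse,

$$\ell(T_1+u)=\ell(T_1)(\cos u-is_1s_2\sin u).$$

During $S^\dagger$ we have $U(t)=U(T_g-t)U(T_g)$, where $U(T_g)$ is diagonal with entries $e^{\mp i\pi s_1s_2/4}$ on $|g\rangle$ and $|e_2\rangle$. There, $\ell(t)=-is_1s_2\,\ell(T_g-t)$.

Define $\lambda(t)=\ell(t)$ for $t\le T_1$, $\lambda(T_1+u)=\ell(T_1)\cos u$ for $0\le u\le\pi/2$, and $\lambda=0$ later. Over the whole gate,

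$$\ell(t)=\lambda(t)-is_1s_2\,\lambda(T_g-t).\tag{A3}$$

Equation (10) therefore holds for $j=2$ if $\lambda$ is orthogonal to all polynomials of degree below $m$.

*Control error.—* The vector $\tilde n_1|g\rangle$ vanishes outside the loops. A time $t$ into a loop, the amplitudes for $g\to e_1$ and $e_1\to e_1$ are

$$f=-\frac{i}{\tilde\Omega}e^{i\varphi+i\Delta t/2}\sin\frac{\tilde\Omega t}2,\qquad h=e^{i\Delta t/2}\Big(\cos\frac{\tilde\Omega t}2+\frac{i\Delta}{\tilde\Omega}\sin\frac{\tilde\Omega t}2\Big).$$

Thus $p_1=|f|^2/2$. This is even in $\Delta$ and independent of $\varphi$, so the protocol is balanced. The leakage amplitudes are

$$\langle e_2|\tilde n_1|g\rangle=-\tfrac12a|f|^2,\qquad\langle e_1|\tilde n_1|g\rangle=h^*f\;U_{11}^*U_{gg},\tag{A4}$$

with $U_{11}$ and $U_{gg}$ taken at the start of the loop. We also have

$$\int_0^\tau h^*f\,dt=-\frac{\Delta\tau}{2\tilde\Omega^2}e^{i\varphi}.\tag{A5}$$

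During $S^\dagger$ the same functions recur, reversed in time and multiplied by constants. It suffices to cancel their moments within $S$.

*The case $m=1$.—* The two loops in Eq. (11) have opposite $a$, which cancels the integral of the first amplitude in Eq. (A4). They have $U_{11}^*U_{gg}=1/\sqrt2$ and $e^{is_1\pi/4}/\sqrt2$, so $e^{i\varphi}U_{11}^*U_{gg}$ is the same for both. Their detunings are opposite, so Eq. (A5) cancels the integral of the second amplitude.

For the target error, the six segments of $S$ and the central pulse contribute, in this order,

$$\int\lambda\,dt=1+w+\tau+i\sqrt2-\tau-[\sin\theta_0+i(1-\cos\theta_0)]-e^{i\theta_0}.$$

This vanishes when $\sin\theta_0-\cos\theta_0=\sqrt2-1$ and $\sin\theta_0+\cos\theta_0=1+w$. Equation (12) solves both conditions.

*General $m$.—* Let $a_k=\pm1$ according to whether $k$ has an even or odd number of ones in binary. Prouhet's identity [17] states that $\sum_{k<2^m}a_kq(k)=0$ for every polynomial $q$ of degree below $m$.

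After $R(\pi/2)$, apply $2^m$ blocks numbered $k=0,\dots,2^m-1$. Block $k$ contains $2^m$ consecutive loops with $\beta=-a_ks_1\pi/(2\cdot4^m)$. Successive blocks are separated by a time $\pi$, filled with $R(-\pi)$ if $a_{k+1}\ne a_k$ and with a wait otherwise. Then $a=a_k$ in block $k$. The blocks are equally spaced, so Prouhet's identity cancels the first $m$ moments of the first amplitude in Eq. (A4).

Within each block, choose the phase of loop $l=0,\dots,2^m-1$ so that $e^{i\varphi}U_{11}^*U_{gg}=a_l/\sqrt2$. This choice depends only on $s_1$. It cancels the first $m$ moments of the second amplitude, block by block.

It remains to cancel the moments of $\lambda$. We end $S$ with a target pulse of duration $T_c$ starting at $t_c$. Put $x=(t-t_c)/T_c$ and $y=e^{i(t-t_c)/2}$, and define its continuous rotation angle by

$$e^{-i\theta(t)}=\frac{y+\zeta}{1+\zeta^*y},\qquad\zeta(x)=\sum_{n<m}c_nx^{n+1},\qquad\sum_n|c_n|\le\frac14 ,$$

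with $\theta(t_c)=0$. We have

$$|\dot\theta|\le\frac12\,\frac{1+|\zeta|}{1-|\zeta|}+O(1/T_c)\le\frac56+O(1/T_c),$$

so the amplitude limit holds for large $T_c$. By Eq. (A2), on this segment

$$\lambda=ae^{-i\theta}=a\Big[\zeta+(1-|\zeta|^2)\sum_{l\ge1}(-\zeta^*)^{l-1}y^l\Big].$$

Integrating the oscillating terms by parts, we obtain

$$\frac1{T_c}\int\lambda\,x^k\,dt=a\sum_{n<m}\frac{c_n}{k+n+2}+r_k(c),\qquad0\le k<m .$$

The remainder $r(c)$ also includes all other segments, whose durations are fixed. It is continuous in $c$ and uniformly $O(1/T_c)$.

The matrix $\Gamma_{kn}=\int_0^1x^{k+n+1}dx$ is positive definite. For large $T_c$, the map $c\mapsto-a\Gamma^{-1}r(c)$ therefore sends the compact convex set $\sum|c_n|\le1/4$ into itself. By Brouwer's theorem it has a fixed point, and there all $m$ moments vanish. This establishes Eq. (10).

## Appendix B: Limits for a single Rydberg level

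Let $d=1$, $N_j=P\tilde n_jP$ and $p_j=\frac14\operatorname{Tr}N_j$. Because $\dim R_j=2$, the operator $0\le N_j\le P$ has rank at most two. Hence $p_j\le1/2$ and $\operatorname{Tr}N_j^2\ge8p_j^2$.

Every flip history of Eq. (17) contributes a nonnegative amount to $E_u$ and to $1-\mathcal F$. We keep only those with exactly one flip. They have probability density $\frac\gamma4e^{-\gamma T_g/2}$ and $M=P-2N_j$. Their undetected error is

$$\tfrac45(\operatorname{Tr}N_j^2-4p_j^2)\ge\tfrac{16}5p_j^2 ,$$

and their infidelity is at least $1-[4+16(1-2p_j)^2]/20\ge\frac85p_j$. Therefore

$$E_u\ge\frac45\gamma e^{-\gamma T_g/2}\sum_j\int p_j^2\,dt,\qquad1-\mathcal F\ge\frac25\gamma e^{-\gamma T_g/2}\,T_R .\tag{B1}$$

The Cauchy–Schwarz inequality gives $\sum_j\int p_j^2\,dt\ge T_R^2/(2T_g)$, which is the first bound in Eq. (18).

For the second bound we limit the rate of entanglement generation, following the strategy of Refs. [18,19]. Let each qubit start maximally entangled with its own reference qubit, and let $\Psi(t)$ be the error-free state. Its Rydberg populations are $p_1$ and $p_2$. The largest Schmidt coefficient $\Lambda$ between the two atom–reference pairs falls from $1$ to $1/\sqrt2$ during the gate.

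Embed $\Psi$ in the unconstrained two-atom space, and let $\Pi=n_1n_2$ project onto double excitation there. Then

$$i\dot\Psi=(h_1+h_2)\Psi-\Pi(h_1+h_2)\Psi .$$

The first term is local and does not change $\Lambda$. The second has norm at most $\frac\Omega2(\sqrt{p_1}+\sqrt{p_2})$. The leading Schmidt vectors $\psi_1,\psi_2$ satisfy $\Lambda^2\|n_j\psi_j\|^2\le p_j$, so $\|\Pi(\psi_1\otimes\psi_2)\|\le\sqrt{p_1p_2}/\Lambda^2$. The function $\Lambda(t)$ is Lipschitz, and almost everywhere

$$\Lambda^2|\dot\Lambda|\le\frac\Omega2\sqrt{p_1p_2}\,(\sqrt{p_1}+\sqrt{p_2})\le\frac\Omega2\big(p_1^{3/2}+p_2^{3/2}\big).$$

Integration gives

$$\sum_j\int p_j^{3/2}dt\ge\frac{C_0}{\Omega},\qquad C_0=\tfrac23(1-2^{-3/2}).$$

By the Cauchy–Schwarz inequality, $T_R\sum_j\int p_j^2\,dt\ge C_0^2/\Omega^2$. In particular $T_R>0$. Multiplying the two inequalities in Eq. (B1) now gives the second bound in Eq. (18), since $8C_0^2/25>0.059$.

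## Appendix C: Optimality of the quadratic order

We assume that Eq. (19) fails and show that the gate is a product of single-qubit unitaries. This is an obstruction in the spirit of the Eastin–Knill theorem [20], although that theorem is not used. Below, "scalar" means a multiple of the identity on the input space $\mathbb C^4$.

*Error space.—* A local change of frame removes the qubit rotations and the parts of $h_j$ that commute with $n_j$. It alters the gate only by a product unitary. In this frame,

$$H_0=K_1+K_2+\text{H.c.},\qquad K_1=\mu_1\otimes I,\quad K_2=I\otimes\mu_2 ,$$

where $K_j$ maps $G$ to $R_j$. Split $U(t)P=V+W_1+W_2$ into maps from $\mathbb C^4$ to $G,R_1,R_2$. With $B_j=K_j^\dagger W_j$, the equations of motion are

$$i\dot V=B_1+B_2,\qquad i\dot W_j=K_jV .$$

If Eq. (19) fails, the one-flip and two-flip contributions to $E_u$ vanish. By continuity, $P\tilde n_j(t)P$ and $P\tilde n_i(t')\tilde n_j(t)P$ are then scalars for all $i,j,t,t'$.

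Let $\mathcal E_0$ be the linear span of $P$ and all the maps $\tilde n_j(t)P$, and put $\mathcal E_t=U(t)\mathcal E_0$. This space contains $V(t)$, $W_1(t)$ and $W_2(t)$, and it has two properties:

- **(a)** $Y^\dagger Y'$ is scalar for all $Y,Y'\in\mathcal E_t$.
- **(b)** If $Y(t)\in\mathcal E_t$ is differentiable, then $i\dot Y-H_0Y\in\mathcal E_t$.

Property (b) follows by differentiating $U^\dagger Y\in\mathcal E_0$.

By analyticity, $[0,T_g]$ splits into finitely many intervals inside which each of $V,B_1,B_2$ either vanishes identically or has no zero. Call an interval *idle* if all three vanish, and *active* otherwise.

*Active intervals.—* Take $Y=V$ if $V\ne0$. Otherwise take $Y$ to be a nonzero $B_j$, which lies in $\mathcal E_t$ by (b) applied to $W_j$. In both cases $Y$ maps into $G$, and by (a) it is a nonzero multiple of a unitary. Since $Y^\dagger H_0Y=0$, properties (a) and (b) show that $Y^\dagger\dot Y$ is scalar, so $\dot Y\propto Y$.

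Hence one fixed unitary $A:\mathbb C^4\to G$ lies in $\mathcal E_t$ throughout the interval, and by continuity at its ends. By (a), every element of $\mathcal E_t$ that maps into $G$ is a multiple of $A$. In particular $V=\alpha(t)A$.

Property (b) applied to $A$ gives $H_0A\in\mathcal E_t$. For any $Y\in\mathcal E_t$, the identities $H_0=PH_0+H_0P$ and $P=AA^\dagger$ give

$$H_0Y=A\,[(H_0A)^\dagger Y]+H_0A\,[A^\dagger Y].$$

Both brackets are scalars, so $H_0\mathcal E_t\subset\mathcal E_t$. The space $\mathcal E_t$ is therefore constant on an active interval, and $A^\dagger H_0Y$ is scalar for each of its elements.

*Induction.—* We claim that two statements hold at every interval endpoint.

- **(i)** $V$ is a multiple, possibly zero, of a product unitary.
- **(ii)** For every operator $o$ on qubit 1 there are $Y_k\in\mathcal E_t$ and operators $o_k$ on qubit 1 such that
$$(o\otimes I)W_2=\sum_kY_k\,(o_k\otimes I).\tag{C1}$$
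The same holds with the atoms exchanged.

Both statements are true at $t=0$. On an idle interval, $V=0$ and $W_2$ is constant. Also $H_0(o\otimes I)W_2=(o\otimes I)B_2=0$. Applying the propagator of the interval to Eq. (C1) then carries (ii) to the next endpoint.

Now consider an active interval $[t_0,t_1]$. We first show that $A$ is a product. If $V(t_0)\ne0$, this follows from (i). If $V(t_0)=0$, then $K_j^\dagger(t)W_j(t_0)\ne0$ for some $j$ and some interior $t$, because otherwise the state would be stationary and the interval idle. Say $j=2$. The map $K_2^\dagger(t)W_2(t_0)=H_0(t)W_2(t_0)$ lies in the constant space $\mathcal E_t$ and maps into $G$. It therefore equals $\kappa A$ with $\kappa\ne0$. Applying $A^\dagger H_0(t)$ to Eq. (C1) at $t_0$ yields

$$\kappa\,A^\dagger(o\otimes I)A=\sum_k\big[A^\dagger H_0(t)Y_k\big](o_k\otimes I).$$

The brackets are scalars, so conjugation by $A$ preserves the operator algebra of qubit 1. Every automorphism of that algebra is inner, so $A=A_1\otimes A_2$. This gives (i) at $t_1$.

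For (ii), note that

$$W_2(t_1)-W_2(t_0)=(I\otimes J)A,\qquad J=-i\int_{t_0}^{t_1}\alpha\,\mu_2\,dt .$$

This difference belongs to the constant space $\mathcal E_t$, and it obeys

$$(o\otimes I)(I\otimes J)A=(I\otimes J)A\,(A_1^\dagger oA_1\otimes I).$$

Adding this relation to Eq. (C1) at $t_0$ gives Eq. (C1) at $t_1$. The argument for $W_1$ is the same.

At $t=T_g$, statement (i) says that the gate is a product unitary. This contradicts exactness and proves Eq. (19).
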